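\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Hthree}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MainStatement}{If the complement of a knot in $S^3$ is mixed-platonic, then it has no hidden symmetries.}

\title[Mixed-platonic knots and hidden symmetries]{A short proof that mixed-platonic knot complements have no hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

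\begin{document}

\begin{abstract}
Chesebro, Chu, DeBlois, Hoffman, Mondal and Walsh proved that a hyperbolic knot complement built from regular ideal tetrahedra and octahedra, with both occurring, has no hidden symmetries. We give a short proof. It counts the cells of a torus instead of classifying tilings of the plane, and ends with a local argument about one tetrahedron.
\end{abstract}

\maketitle

\section{Introduction}

Two regular ideal tetrahedra can be glued to form the figure-eight knot complement \cite{Thurston}, and two regular ideal dodecahedra to form the complement of either of the knots of Aitchison and Rubinstein \cite{AR}. Each of these manifolds has a \emph{hidden symmetry}: an isometry between finite covers that is not a lift of an isometry of the manifold. Neumann and Reid asked whether any other hyperbolic knot complement has one \cite[\S 9]{NR}. Further examples were found only recently, by DeBlois, Gharagozlou and Hoffman \cite{DGH}.

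Some knot complements, such as that of $12n706$, are made of regular ideal tetrahedra and octahedra together. Chesebro, Chu, DeBlois, Hoffman, Mondal and Walsh named such manifolds \emph{mixed-platonic} and proved the following theorem \cite{MP}. The purpose of this note is to prove it more simply.

\begin{mainthm}\MainStatement\end{mainthm}

The polyhedra cut a horosphere into equilateral triangles and squares, and a hidden symmetry gives this tiling a rotation of order three or four. The proof in \cite{MP}, which is the only earlier one we know, excludes order four by a theorem of Hoffman \cite{HoffmanCusp}. It then classifies the tilings that have a rotation of order three and a short translation. There are three, and each is ruled out separately, the last through a study of Voronoi cells of horoballs and their face pairings. We need none of these steps, nor the results of Adams on waist size \cite{Adams} that are used there. Apart from textbook facts, we quote only the Neumann--Reid criterion for hidden symmetries and the $2\pi$ theorem. Both are stated in Section \ref{defs}.

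Section \ref{basic} shows that the commensurator preserves the polyhedra and that the meridian translates by a unit of $\ZZ[\zeta_{12}]$. These facts come from \cite[\S 3]{MP}, and we reprove them along the same lines. In Section \ref{count} we divide the horosphere by the lattice that the meridian and its rotated copies generate. The area of the resulting torus determines how many squares, triangles and vertices it has. The area comparison appears in \cite[Prop.~3.13]{MP}, where it excludes one translation length. Our main observation is that the numbers it yields in the other cases can replace the classification.

Section \ref{elim} does this. Order four takes two short paragraphs. For order three, the count provides an edge that is a rotation axis, and it forces the tiling near both ends of that edge. A tetrahedron containing the edge then leads to a contradiction. The device of viewing one tetrahedron from several of its vertices is taken from \cite[Props.~4.4 and 4.7]{MP}. We close with a question in Section \ref{questions}.

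\section{Definitions and quoted results}\label{defs}

\begin{definition}[\cite{MP}]
A finite-volume hyperbolic $3$-manifold $M=\Hthree/\Gamma$ is \emph{mixed-platonic} if $\Gamma$ preserves a face-to-face tiling $\cP$ of $\Hthree$ by regular ideal tetrahedra and regular ideal octahedra in which both shapes occur.
\end{definition}

Since $\Gamma$ is torsion-free, the interior of each tile embeds in $M$. In particular there are finitely many $\Gamma$-orbits of tiles. By a \emph{vertex} of $\cP$ we mean an ideal vertex of a tile. Two tiles \emph{abut} if they share a face or, in a tiling of the plane, a side.

A cusp of an orientable hyperbolic $3$-orbifold is \emph{rigid} if its cross-section is $S^2(3,3,3)$, $S^2(2,3,6)$ or $S^2(2,4,4)$. The group of a rigid cusp contains a rotation of order three or four.

\begin{theorem}[Neumann--Reid {\cite[Prop.~9.1]{NR}}]\label{NRthm}
Let $\Hthree/\Gamma$ be the complement of a hyperbolic knot in $S^3$ other than the figure-eight. If it has hidden symmetries, then $\Gamma$ has finite index in its orientation-preserving commensurator $G$, and the cusp of $\Hthree/G$ is rigid.
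\end{theorem}

\begin{theorem}[Gromov--Thurston; see {\cite[Theorem 9]{BH}}]\label{twopi}
Let $M$ be an orientable one-cusped hyperbolic $3$-manifold of finite volume. If a slope has length greater than $2\pi$ on the boundary of an embedded horoball neighborhood of the cusp, then Dehn filling along it gives a manifold with a Riemannian metric of negative curvature.
\end{theorem}

\section{Basic results}\label{basic}

From now on $M=\Hthree/\Gamma$ is a mixed-platonic knot complement with tiling $\cP$. We use the upper half-space model, and put $\omega=e^{\pi i/3}$ and $R=\ZZ[\omega,i]=\ZZ[\zeta_{12}]$.

The \emph{standard} tetrahedron has vertices $\infty,0,1,\omega$, and the standard octahedron has vertices $\infty,0,1,1+i,i,\frac{1+i}{2}$. They lie on the same side of their common face $\Delta$, which has vertices $\infty,0,1$. Their rotation groups are generated by
\begin{equation}\label{gens}
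z\mapsto \frac{1}{1-z}\qquad\text{together with}\qquad z\mapsto\omega^2z+1\quad\text{or}\quad z\mapsto iz+1,
\end{equation}
respectively.

\begin{lemma}\label{packing}
Each vertex $v$ of $\cP$ is the center of a unique horoball $B_v$ on whose boundary the tiles at $v$ cut out an edge-to-edge tiling $\cT_v$ by equilateral triangles and squares of side $1$. These horoballs have disjoint interiors, and any isometry that permutes them preserves $\cP$.
\end{lemma}

\begin{proof}
Move $v$ to $\infty$ so that one tile at $v$ is standard. The non-vertical faces of this tile lie on hemispheres of radius $1/\sqrt3$ or $1/2$. So above height $1/\sqrt3$ it is a vertical prism over a triangle or square of side $1$. The same is then true of the tile across any vertical face, and so on. The bases of the prisms reached in this way have disjoint interiors, and each side of one is a side of another, so they tile $\CC$. Thus $B_\infty$ is the set of points of height at least $1$, and a tile meets $B_\infty$ only if it has $\infty$ as a vertex.

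Any one tile at a vertex determines the horoball there, so the symmetries of a tile permute the horoballs at its vertices. Applying the maps (\ref{gens}) to $B_\infty$, we find that in a standard tile the horoballs at the vertices adjacent to $\infty$ have Euclidean diameter $1$, and the one at $\frac{1+i}{2}$ has diameter $1/2$. If $B_w$ meets $B_\infty$ for some $w\neq\infty$, then a tile containing a common point has both $w$ and $\infty$ as vertices. So $w$ is adjacent to $\infty$, and the two horoballs are tangent.

It follows that the horoballs have disjoint interiors, that the vertices of $\cT_v$ are the points where $B_v$ touches the others, and that these points are at least $1$ apart. If two of them, $x$ and $y$, are exactly $1$ apart, then the segment $xy$ makes an angle of at most $\pi/4$ with some edge $xy'$ of $\cT_v$. Then $|y-y'|<1$, so $y=y'$. Thus the edges of $\cT_v$ are exactly the unit segments between its vertices. The horoballs therefore determine every $\cT_v$, and hence every tile of $\cP$.
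\end{proof}

The next lemma is an instance of a principle used by Goodman, Heard and Hodgson \cite{GHH} to compute commensurators.

\begin{lemma}\label{invariant}
The group $\Gamma$ acts transitively on the vertices of $\cP$. Any group $G<\PSL_2(\CC)$ that contains $\Gamma$ with finite index preserves $\cP$.
\end{lemma}

\begin{proof}
The stabilizer in $\Gamma$ of a vertex $v$ has finitely many orbits on the tiles of $\cT_v$, so it contains a parabolic. As $M$ has one cusp, the parabolic fixed points of $\Gamma$ form a single orbit, which must be the vertex set of $\cP$. The group $G$ is discrete and has the same parabolic fixed points. So given $g\in G$ and a vertex $v$, there is $\gamma\in\Gamma$ with $\gamma v=gv$. The element $\gamma^{-1}g$ fixes a parabolic fixed point of a discrete group, so it is not loxodromic and it preserves $B_v$. Hence $gB_v=\gamma B_v=B_{gv}$, and Lemma \ref{packing} applies.
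\end{proof}

Now position $\cP$ so that one tile is standard, and identify $\partial B_\infty$ with $\CC$. We call $\cT=\cT_\infty$ the \emph{peripheral tiling}. Every $\cT_v$ is a $\Gamma$-image of $\cT$, so $\cT$ contains both triangles and squares. Let $\mu(z)=z+m$ be a meridian fixing $\infty$. The reduction argument in the next proof goes back to \cite{RW}; see also \cite{HoffmanSmall}.

\begin{lemma}\label{unit}
The number $m$ is a unit of $R$, and $|m|\le2\pi$.
\end{lemma}

\begin{proof}
Call a tile \emph{integral} if it is the image of a standard tile under an element of $\PGL_2(R)$. The maps (\ref{gens}) lie in $\PGL_2(R)$, so every orientation-preserving isometry that takes a standard tile to an integral one lies there too. Suppose $P$ is integral and abuts $P'$, and choose such an isometry $g$ for $P$ with $g\Delta=P\cap P'$. The map $z\mapsto1-z$ preserves $\Delta$ and exchanges its sides, so $z\mapsto g(1-z)$ takes a standard tile to $P'$. Thus all tiles of $\cP$ are integral. Hence $\Gamma<\PGL_2(R)$, and in particular $m\in R$.

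If $m$ lay in a maximal ideal $\mathfrak p$, then $\mu$ would have trivial image in $\PGL_2(R/\mathfrak p)$. So would all of $\Gamma$, because a meridian normally generates a knot group. But some element of $\Gamma$ takes $\infty$ to $0$. Its upper left entry is zero, so its image is not trivial. Therefore $m$ is a unit.

By Lemma \ref{packing}, any horoball properly contained in $B_\infty$ projects to an embedded cusp neighborhood. Filling along $\mu$ gives $S^3$, which has no negatively curved metric, so $|m|\le2\pi$ by Theorem \ref{twopi}.
\end{proof}

\section{Counting in the peripheral tiling}\label{count}

In this section and the next, we suppose that a group $G<\PSL_2(\CC)$ contains $\Gamma$ with finite index and also contains a rotation $\rho$ of $\CC$ through $2\pi/n$, where $n=3$ or $4$. We will show that this is impossible.

Let $L<G$ be generated by $\mu$ and $\rho\mu\rho^{-1}$. It consists of the translations by elements of $m\,\ZZ[e^{2\pi i/n}]$, so its shortest nontrivial elements have length $|m|$. By Lemma \ref{invariant}, $L$ and $\rho$ preserve $\cT$. Thus $\cT$ divides the torus $\CC/L$ into cells, which $\rho$ permutes. If a power of $\rho$ fixes a cell of the torus, then composing it with a suitable element of $L$ gives a rotation in $G$, through the same angle, that preserves any chosen lift of that cell.

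\begin{prop}\label{numbers}
Let the torus $\CC/L$ have $S$ squares, $T$ triangles and $V$ vertices. One of the following holds:
\[
\begin{array}{c|c|ccc}
n & |m|^2 & S & T & V\\ \hline
4 & 2+\sqrt3 & 2 & 4 & 4\\
4 & 7+4\sqrt3 & 7 & 16 & 15\\
3 & 7+4\sqrt3 & 6 & 14 & 13
\end{array}
\]
\end{prop}

\begin{proof}
By Lemma \ref{unit}, $|m|^2=m\bar m$ is a unit of $R\cap\mathbb R=\ZZ[\sqrt3]$. Write it as $x+y\sqrt3$ with $x,y\in\ZZ$. Then $x^2-3y^2=1$, since the value $-1$ is impossible modulo $3$. The area of the torus is $S+T\sqrt3/4$. It also equals $|m|^2$ if $n=4$, and $|m|^2\sqrt3/2$ if $n=3$. Hence
\[
(S,T)=(x,\,4y)\quad\text{if } n=4,\qquad (S,T)=(3y/2,\,2x)\quad\text{if } n=3.
\]
In either case $x$ and $y$ are positive, so $x+y\sqrt3$ is a positive power of $2+\sqrt3$. As $(2+\sqrt3)^3=26+15\sqrt3>4\pi^2$, Lemma \ref{unit} leaves only $(x,y)=(2,1)$ and $(7,4)$. If $n=3$ then $y$ is even. Finally, adding up angles gives $V=S+T/2$.
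\end{proof}

\section{Eliminating the rotations}\label{elim}

The \emph{corner} of a tetrahedron $A$ of $\cP$ at a vertex $v$ is the triangle $A\cap\partial B_v$ of $\cT_v$. Its sides lie in the three faces of $A$ at $v$. A side abuts a square exactly when the corresponding face abuts an octahedron.

\subsection{Order four}

The following is a special case of \cite[Theorem 1.1]{HoffmanCusp}, but the count gives it directly.

\begin{prop}\label{four}
The case $n=4$ does not occur.
\end{prop}

\begin{proof}
The half-turn $\rho^2$ fixes exactly four points of the torus, and every other point has a $\rho$-orbit of size four. If $S=7$ and $V=15$, then $\rho^2$ must fix at least three centers of squares and at least three vertices. This is too many.

Suppose instead that $S=2$ and $T=4$. No half-turn preserves a triangle, so the four triangles form one $\rho$-orbit. Thus all corners of all tetrahedra abut the same number $j$ of squares. We have $j\ge1$ because $\cT$ contains both shapes, and $4j\le8$ because the two squares have eight sides. So any tetrahedron has a face $F$ that abuts an octahedron and a face $F'$ that does not. But then its corner opposite $F'$ abuts one more square than its corner opposite $F$, a contradiction.
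\end{proof}

\subsection{Order three}

Now let $n=3$. Call an edge of $\cP$ \emph{axial} if it is the axis of an element of order three in $G$, and call a vertex of $\cT_v$ axial if it lies on such an edge. The group $G$ permutes the axial edges. So although the next lemma is stated for $\cT$, it has a counterpart in every $\cT_v$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \a in {0,60,...,300}{
\begin{scope}[rotate=\a]
\filldraw[fill=gray!30] (1,0)--(1.866,0.5)--(1.866,-0.5)--cycle;
\draw (0,0)--(1,0);
\draw (1,0)--(1.866,0.5)--(1.366,1.366)--(0.5,0.866);
\draw[very thick] (1,0)--(0.5,0.866);
\end{scope}}
\fill (0,0) circle (0.06);
\node at (0,0.35) {$o$};
\begin{scope}[xshift=5.5cm,scale=1.3]
\filldraw[fill=gray!30] (0,0)--(0.866,0.5)--(0.866,-0.5)--cycle;
\draw (0.866,0.5)--(0.366,1.366)--(-0.5,0.866)--(-1,0)--(-0.5,-0.866)--(0.366,-1.366)--(0.866,-0.5);
\draw (-1,0)--(0,0);
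\draw[very thick] (-0.5,0.866)--(0,0)--(-0.5,-0.866);
\fill (-1,0) circle (0.046);
\node[left] at (-1,0) {$c$};
\node at (0.06,0.26) {$b$};
\node[right] at (0.866,0.5) {$p$};
\node[right] at (0.866,-0.5) {$q$};
\node at (0.58,0) {$A$};
\end{scope}
\end{tikzpicture}
\caption{Left: the tiles near an axial vertex $o$, with $H$ outlined in bold. Right: part of $\cT_a$ in the proof of Proposition \ref{three}, with vertices labeled by the far ends of their edges in $\cP$.}
\label{dodecagon}
\end{figure}

\begin{lemma}\label{local}
Let $o$ be an axial vertex of $\cT$.
\begin{enumerate}
\item The tiles containing $o$ are six triangles, forming a hexagon $H$. Each side of $H$ abuts a square, and the gap between consecutive squares is filled by one triangle, shaded in Figure \ref{dodecagon}.
\item Every triangle of $\cT$ that abuts exactly two squares is an $L$-translate of a shaded triangle.
\end{enumerate}
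\end{lemma}

\begin{proof}
Let $r\in G$ be a rotation of order three about $o$. The angles at $o$ sum to $2\pi$, so the number of squares there is $0$, $2$ or $4$. It is also divisible by three, so it is $0$. This gives the hexagon $H$.

A tile that meets $H$ contains a vertex of $H$, so its center is within $1+1/\sqrt2$ of $o$. Two such centers are at most $2+\sqrt2$ apart, whereas $|m|=2+\sqrt3$ by Proposition \ref{numbers}. So the tiles that meet $H$ have distinct images in the torus. At most $14$ of them are triangles and at most $6$ are squares.

At each vertex of $H$, the angle $4\pi/3$ outside $H$ is filled by four triangles, or by two squares and one triangle. By the symmetry $r$, there are three possibilities for the six outer tiles along the sides of $H$.
\begin{itemize}
\item They are all triangles. Then each vertex of $H$ lies in two further triangles, and $6+6+12=24$ triangles meet $H$.
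\item They are alternately triangles and squares. Then each vertex of $H$ lies in one further square, and $3+6=9$ squares meet $H$.
\item They are all squares. Then each vertex of $H$ lies in one further triangle.
\end{itemize}
Only the last is within the bounds, which proves (1).

The triangles of $H$ and the shaded triangles account for $12$ of the $14$ triangles of the torus. The rotation $r$ normalizes $L$ and permutes these twelve. It therefore permutes the other two, and having order three it fixes both. So each lift of those two is preserved by a rotation of order three in $G$, and abuts either no squares or three. A triangle of $H$ abuts exactly one square. This proves (2).
\end{proof}

\begin{prop}\label{three}
The case $n=3$ does not occur.
\end{prop}

\begin{proof}
The torus has $13$ vertices, so $\rho$ fixes one of them. Hence $\cP$ has an axial edge $pq$. By Lemma \ref{local}(1) the tiles containing it are tetrahedra. Let $A$ be one of them, with vertices $p,q,a,b$. Applying Lemma \ref{local}(1) in both $\cT_p$ and $\cT_q$, we see that the faces $pqa$ and $pqb$ of $A$ abut tetrahedra, while $pab$ and $qab$ abut octahedra.

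So the corner of $A$ at $a$ abuts exactly two squares, along the two sides that meet on the edge $ab$. By Lemma \ref{local}(2), it is a shaded triangle for some axial vertex of $\cT_a$, and $ab$ passes through a vertex of the corresponding hexagon. The right side of Figure \ref{dodecagon} shows the tiles around $ab$. Exactly one face containing $ab$ lies between two tetrahedra, and if $c$ is its third vertex then the edge $ac$ is axial.

The same reasoning at $b$ singles out the same face $abc$, and shows that $bc$ is axial. Hence $\cT_c$ has two adjacent axial vertices. But by Lemma \ref{local}(1), an axial vertex lies in no square, while each of its neighbors does.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}\MainStatement\end{theorem}

\begin{proof}
Suppose the mixed-platonic knot complement $M=\Hthree/\Gamma$ has hidden symmetries. Its volume is at least $3.66\ldots$, the volume of a regular ideal octahedron, so it is not the figure-eight knot complement, which has volume $2.02\ldots$. By Theorem \ref{NRthm}, $\Gamma$ has finite index in a group $G<\PSL_2(\CC)$ with a rigid cusp. The stabilizer of $\infty$ in $G$ then contains a rotation through $2\pi/3$ or $2\pi/4$. This contradicts Proposition \ref{three} or Proposition \ref{four}.
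\end{proof}

\section{A question}\label{questions}

It is asked in \cite[\S 7]{MP} whether a one-cusped mixed-platonic orbifold can have a rigid cusp. We used the fact that $M$ is a knot complement twice in Lemma \ref{unit}: to make $m$ a unit, and to bound its length. This suggests an intermediate problem.

\begin{question}
Is there an orientable one-cusped mixed-platonic orbifold with a rigid cusp whose group, when one tile is standard, contains a translation by a unit of $\ZZ[\zeta_{12}]$?
\end{question}

For rotations of order three, the first case that our count leaves open is $|m|^2=97+56\sqrt3$, where the torus has $84$ squares and $194$ triangles.

\end{document}
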